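\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
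\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title{Finite-dimensional Schottky reduction\\ of Hitchin systems in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vector bundles of rank $N$ and arbitrary degree $d$ on a compact Riemann surface of genus $g>1$, and put $r=\gcd(N,d)$. We prove that an open part of the Hamiltonian reduction of $T^*(GL_r\times GL_N^{g-1})$ by $GL_r$ maps onto the cotangent stack of all semistable bundles, by an \'etale symplectic map. Thus constant Schottky gluing matrices and periods of the Higgs field describe the Hitchin system near every semistable bundle, including those with automorphisms. We also show that every indecomposable bundle, of any degree and however unstable, has a Schottky normal form.
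\end{abstract}

\section{Introduction}

The cotangent bundle to the moduli of vector bundles on a Riemann surface carries Hitchin's integrable system \cite{H}. Levin and Olshanetsky \cite[Theorem 4.1]{LO} obtained it, over the stable locus, by successive reductions of infinite-dimensional phase spaces. In the Schottky picture their last reduction starts from $g$ loop groups. They also state, without proof, that the loops can be gauged to constant matrices. This is possible only in degree zero. Moreover, the existence of constant matrices is not enough to reduce the phase space. The matrices must also be \emph{coordinates} near the given bundle.

For Mumford curves, Faltings \cite{Fa} described the semistable bundles of degree zero by representations of the Schottky group. Over $\C$, Florentino \cite{Fl} proved that the Schottky map is a local isomorphism at irreducible unitary representations, and asked whether it is onto the stable bundles of degree zero. Unipotent bundles are treated in \cite{FL}, and the local theorem for principal bundles in \cite{CFF}. On elliptic curves, Hitchin systems of nonzero degree are described by clock and shift matrices \cite{LOZ}.

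Our aim is to make the Schottky reduction finite-dimensional, in every degree and over the whole semistable locus. We place clock and shift matrices on one handle and arbitrary constant matrices on the others. Theorem \ref{main} states that every semistable bundle is obtained in this way at a point where the Schottky map is \'etale. Consequently the Hitchin phase space over the semistable stack is covered by a reduction of $T^*(GL_r\times GL_N^{g-1})$. When rank and degree are coprime, the gauge group acts trivially and no constraint remains. Theorem \ref{normal} gives the same normal form for every indecomposable bundle, with no condition on degree or stability. The surface and its marking are arbitrary.

The proof intersects the connections on a fixed bundle with the Schottky connections. We rescale both families until they approach the space of Higgs bundles. In Section 2 the first family degenerates to a multisection of the Hitchin map. In Section 3 the second degenerates to smooth fibres. Section 4 treats extensions, and Section 5 contains the reduction.

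Several tools are borrowed. WKB analysis was used in \cite{BDHH} to find connections with special monodromy on a fixed bundle, and the periods in Section 3 are truncations of the WKB periods familiar from \cite{GMN}. Our potential is the Wess--Zumino--Witten action in its Iwasawa form, as in \cite{Ga}. We adapt a dimension count of Crawley-Boevey \cite{CB} and a gluing argument of Demailly and P\u aun \cite{DP}. Section 4 uses the convolution groups of Kr\"amer and Weissauer \cite{KW}; Lemma \ref{group} extends their computation for the trivial local system \cite{KW2}.

\section{Holomorphic bundles and their connections}

{\bf 1.} Let $\Si$ be a compact Riemann surface of genus $g>1$, with canonical bundle $K$. Fix a canonical system of cycles $\cA_a,\mathcal B_a$, a point $x_0$ off these cycles, and a rational number $\mu$ with denominator $q$. A bundle of slope $\mu=d/N$ has rank $N=qr$, where $r=\gcd(N,d)$.

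A \emph{$\mu$-connection} is a connection with one simple pole, at $x_0$, of scalar residue $-\mu$. Holonomy identifies $\mu$-connections with tuples of matrices satisfying $\prod[A_a,B_a]=\zeta:=e^{2\pi i\mu}$. The bundle is glued by these constant matrices away from $x_0$, and near $x_0$ a holomorphic frame is $z^{-\mu}$ times a flat frame.

Let $\Con(E)$ be the affine space of $\mu$-connections on $E$. It is nonempty exactly when every indecomposable summand of $E$ has slope $\mu$. This is the Weil--Atiyah criterion \cite{At}: the obstruction vanishes on nilpotent endomorphisms, and on the projector to a summand $E'$ it is proportional to $\deg E'-\mu\rk E'$.

We call a $\mu$-connection \emph{Schottky} if
\[
A_1^q=1,\qquad A_2=\dots=A_g=1 .
\]
Then $B_1$ permutes the $q$ eigenspaces of $A_1$ cyclically. In a suitable basis of $\C^N=(\C^r)^q$,
\begin{equation}\label{form}
A_1={\rm diag}(1,\zeta,\dots,\zeta^{q-1}),\quad
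B_1(v_1,\dots,v_q)=(g_1v_q,v_1,\dots,v_{q-1}),\quad B_a=g_a\ \ (a>1).
\end{equation}
The data $\rho=(g_1,\dots,g_g)$ range over $\cS=GL_r\times GL_N^{g-1}$, up to conjugation by $GL_r$ acting diagonally on $(\C^r)^q$. We write $E_\rho$ for the bundle. For $d=0$ these are the ordinary representations of the Schottky group.

In the category of Schottky connections, $\Hom(\rho',\rho'')$ and $\Ext^1(\rho',\rho'')$ are the kernel and cokernel of
\begin{equation}\label{cx}
\Hom(\C^{r'},\C^{r''})\to\Hom(\C^{r'},\C^{r''})\oplus\Hom(\C^{N'},\C^{N''})^{g-1},
\qquad \xi\mapsto(\xi g'_a-g''_a\xi)_a .
\end{equation}
This complex is an exact functor of each argument.

For two $\mu$-connections $V,F$, the connection $W=V^*\otimes F$ has no pole. We write $\cH(W)$ for its first de Rham cohomology, which classifies extensions, and $H^i(W)$ for the cohomology of the holomorphic bundle. If $V,F$ are Schottky, the Schottky extensions form the subspace $S(W)\subset\cH(W)$ of classes that vanish on every $\cA_a$. Suppose that $W$ and $W^*$ have no flat sections. Then \eqref{cx} gives
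\begin{equation}\label{half}
\dim S(W)=(g-1)\rk W=\tfrac12\dim\cH(W).
\end{equation}
In this case $S(W)$ is spanned by the Poincar\'e duals of the cycles $\cA_a\otimes v$, with $v$ a flat section along $\cA_a$. Indeed, these cycles lie in $S(W)$, and their annihilator is $S(W^*)$.

\medskip
{\bf 2.} A $\la$-connection satisfies $\nabla(fs)=\la\,df\,s+f\nabla s$; we require its residue at $x_0$ to be $-\la\mu$. Let $\cM=\cM(N)$ be the moduli space of semistable $\la$-connections of rank $N$ and slope $\mu$, with fibres $\cM_\la$. Put $n=n(N)=N^2(g-1)+1$. We use the following standard facts.

\begin{itemize}
\item[(M1)] $\cM$ is a quasi-projective GIT quotient \cite{Si,Si2}. It has an ample bundle $\Theta$, a product of powers of bundles $\det R\Gamma(E(mx_0))$ on which scalar automorphisms act trivially. A family over a punctured algebraic curve germ whose image converges in $\cM$ extends after a finite base change.
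\item[(M2)] The stable locus is smooth over $\C$, of relative dimension $2n$, and has local universal families. Holonomy is a biholomorphism from $\cM_1$ to the affine character variety. The stable locus of $\cM_1$ carries the Atiyah--Bott symplectic form.
\item[(M3)] $\C^*$ acts by scaling $(\nabla,\la)$, and every orbit through $\cM_1$ has a limit as $\la\to0$ (\cite{Si2}; for logarithmic connections, \cite{La}).
\item[(M4)] The Hitchin map $\chi:\cM_0\to\B=\bigoplus_{j=1}^N H^0(K^j)$ is proper, and $\dim\B=n$. If the spectral curve $S_b\subset T^*\Si$ is integral, the fibre is its compactified Jacobian and consists of stable points \cite{BNR}.
\end{itemize}

{\bf 3.} A bundle may have only reducible connections. We first describe its general connection.

\begin{prop}\label{general}
Let $\Con(E)\ne\emptyset$. There are ranks $N_1+\dots+N_k=N$ and a smooth irreducible locally closed $Z\subset\prod\cM_1(N_i)$ of dimension $\sum n(N_i)$, consisting of tuples $(V_i)$ of pairwise non-isomorphic irreducible connections, with these properties.

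(i) Let $\cX$ be the stack of filtered $\mu$-connections $0=F_0\subset\dots\subset F_k$ with $(F_i/F_{i-1})\in Z$. Forgetting the filtration is a bijection between dense open subsets of $\cX$ and of $[\Con(E)/\Aut E]$.

(ii) The closure of $Z$ is preserved by adding a holomorphic one-form to any one of the $V_i$.
\end{prop}

\begin{proof}
Filter a general connection on $E$ from the top. Given $F_s$, choose an irreducible quotient $V_s$, put $m_s=\dim\Hom(F_s,V_s)$, and let $F_{s-1}$ be the kernel of $F_s\to V_s^{m_s}$. Then $\dim\Hom(F_{s-1},V_s)\le m'_s$, where $m'_s$ is the multiplicity at the next lower step with the same irreducible, or zero if there is none. This construction is algebraic on a generically finite cover of $\Con(E)$. Let $Z$ be a small dense open subset of the variety traced out by the distinct irreducibles, whose ranks we call $N_1,\dots,N_k$.

The Atiyah--Bott form vanishes on $\Con(E)$, since all variations have type $(1,0)$. On a filtered family it is the sum of the forms of the graded pieces. Hence $Z$ is isotropic for a symplectic form on the product, and
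\[
\dim Z-k\le(g-1)\sum N_i^2 .
\]
By the Euler characteristic formula and duality, step $s$ adds at most
\[
(2g-2)\,m_s\rk V_s\rk F_{s-1}+m_sm'_s-m_s^2
\]
to the dimension of the stack of such filtered connections. The sum of $m_sm'_s-m_s^2$ over the steps with a given irreducible is at most $-1$. By Riemann--Roch, $[\Con(E)/\Aut E]$ has dimension $N^2(g-1)$. Therefore
\[
N^2(g-1)\le\dim Z-k+(g-1)\Big(N^2-\sum_s m_s^2(\rk V_s)^2\Big).
\]
It follows that every irreducible occurs exactly once and that $Z$ is Lagrangian. Then $\cX$ is a tower of vector bundles of extensions, irreducible of dimension $N^2(g-1)$. The locus with underlying bundle $E$ is constructible of full dimension, so it contains a dense open set.

At a general point of $\cX$ all the extensions $F_{i+1}/F_{i-1}$ are non-split, so the composition series is unique. This proves (i). In particular, the holomorphic line bundles $\det V_i$ are rational functions on the affine space $\Con(E)$, and hence are constant. The Hamiltonian vector fields of these functions are tangent to the Lagrangian $Z$. They generate the twists in (ii).
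\end{proof}

For a stable bundle, $k=1$ and we may take $Z=\Con(E)$.

\medskip
{\bf 4.} We now degenerate $Z$ to Higgs bundles.

\begin{prop}\label{section}
Let $Z'$ be a dense open subset of $Z$. Near a general point of $\prod\B(N_i)$ there are an integer $e>0$ and a holomorphic map $\sigma(b,t)\in\prod\cM_{t^e}(N_i)$, defined for small $t$, such that
\[
\chi(\sigma(b,0))=b,\qquad t^{-e}\sigma(b,t)\in Z'\quad(t\ne0).
\]
\end{prop}

\begin{proof}
Fix a generator $s$ of the line $\Theta_E$. Consider a family $\mathcal E$ of $\mu$-connections over a disc, whose bundle is identified with $E$ away from the centre. We claim that $s$ has neither a zero nor a pole at the centre.

Extend $\mathcal E$ over $\Si\times\mathbb P^1$ by the constant family. On the formal twist $\mathcal E(-\mu x_0)$ choose a connection compatible with the holomorphic structure. Take its $\Si$-component to be the given one over a small disc, and its $\mathbb P^1$-component to be trivial outside a smaller disc. The $(1,1)$-part of the curvature has square zero at every point. Thus ${\rm ch}_2(\mathcal E(-\mu x_0))=0$. By Riemann--Roch, $\deg\det R\Gamma(\mathcal E(mx_0))$ is a fixed multiple of the scalar weight $N(\mu+m+1-g)$. So $\Theta$ has degree zero on $\mathbb P^1$, which proves the claim.

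Let $Q\subset\Con(E)$ be a dense open set on which the map ${\rm gr}:Q\to Z$ is defined. Map $\C^*\times Q$ to the fibre product of the $\cM(N_i)$ over $\C$ by $(\la,\nabla)\mapsto\la\,{\rm gr}\nabla$. Extend this to a proper map from a normal variety, and let $\mathcal Z$ be its Stein factorization. It is normal, finite over the fibre product, and of dimension $\dim Z+1$. Pull $\Theta$ back by the direct sum map, which has finite fibres. By (M1) and the claim, $s$ descends to a nowhere vanishing section over $\mathcal Z\setminus\{\la=0\}$.

The divisor $\{\la=0\}$ is nonempty by (M3). Choose a component $\Lambda$ on which ${\rm ord}\,s/{\rm ord}\,\la=c/e$ is largest, where $e={\rm ord}_\Lambda\la$. Then $\la^cs^{-e}$ is a regular section of $\Theta^{-e}$ which does not vanish identically on $\Lambda$. Since $\Theta$ is positive on complete curves, no such curve passes through a general point of $\Lambda$. The proper map $\chi:\Lambda\to\prod\B(N_i)$ is therefore generically finite, and by dimension it is onto.

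At a general point of $\Lambda$, both $\mathcal Z$ and $\Lambda$ are smooth, $\la=t^e$ in a local coordinate, and $\chi|_\Lambda$ is \'etale. Such a point is not in the closure of the preimage of $\C^*(\overline Z\setminus Z')$, by dimension. Local coordinates there give $\sigma$.
\end{proof}

If $\Si$ is hyperelliptic, let $\iota$ be its involution. Otherwise all conditions involving $\iota$ are to be omitted. Call a holomorphic connection $W$ \emph{good} if it is irreducible and has no nonzero horizontal pairing $W\otimes\iota^*W\to\cO$ which is skew under exchange of the factors. Since $\iota^*\al=-\al$, adding a holomorphic form $\al$ preserves goodness.

\begin{lem}\label{good}
Let $Z\subset\prod\cM_1(N_i)$ be irreducible and admit maps $\sigma$ as in Proposition \ref{section}. At a general point of $Z$, all $V_j^*\otimes V_i$ with $i\ne j$ are good.
\end{lem}

\begin{proof}
For general $(b_i,b_j)$, the differences of eigenvalues form an integral curve, with distinct sheets over the fixed points of $\iota$. For integrality it suffices to test $y^{N_i}=f$, $y'^{N_j}=f'$, where $f,f'$ are general and so have disjoint simple zeros.

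The corresponding Higgs bundle at $\sigma(b,0)$ is thus stable of degree zero, and a nonzero pairing on it is nondegenerate. At a fixed point of $\iota$, a skew pairing would make the Higgs field self-adjoint for a symplectic form. Its eigenvalues would then be repeated. So there is no skew pairing. Stability and the absence of a skew pairing are open conditions, and they pass to $\sigma(b,t)$.
\end{proof}

\section{The Schottky locus at infinity}

Let $L\subset\cM_1$ be the Schottky locus. It is closed and algebraic in the character variety. At irreducible points it is a submanifold of dimension $n$, with tangent space $S(\End E)$.

\begin{prop}\label{fibre}
There is a Zariski dense set of $b\in\B$, with $S_b$ smooth, having the following property. Every sequence $\la\to0^+$ has a subsequence for which there are holomorphic maps $f_\la$, from balls exhausting $\C^n$ to $\la L$, converging locally uniformly in $\cM$ to a universal covering $\C^n\to\chi^{-1}(b)$.
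\end{prop}

Let $\mathcal T$ be the set of values $\chi(x)\neq0$, where $x$ is a limit of points of $\la L$ as $\la\to0^+$. The main task is to find a smooth curve in $\mathcal T$. We start from a nodal curve and remove its nodes by a maximum principle. Throughout, $y$ is the tautological form on $T^*\Si$, and $\Lev f(v)=\partial\bar\partial f(v,\bar v)$. Real $(1,1)$-forms are identified with Hermitian forms.

\medskip
{\bf 1.} The starting point comes from a cyclic cover.

\begin{lem}\label{nodal}
$\mathcal T$ contains an integral curve with at most nodes.
\end{lem}

\begin{proof}
Let $p:\hat\Si\to\Si$ be the cyclic cover of degree $N$ which unwinds only $\mathcal B_1$. One lift of $\cA_1$ and all lifts of the other $\cA_a$ form a full system of $A$-cycles. On a line bundle of degree $d$, choose a connection $\nabla_0$ with residue $-\mu$ at each point over $x_0$ and with trivial holonomy on these cycles. The other lifts of $\cA_1$ then have holonomies $\zeta^i$. If a holomorphic form $\al\ne0$ has $A$-periods in $2\pi i\Z$, then $p_*(\nabla_0+j\al)$ is Schottky for every integer $j$. So the image of $\al:\hat\Si\to T^*\Si$ belongs to $\mathcal T$. These $\al$ are Zariski dense, and it remains to examine a general $\al$.

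The bundle $p_*K_{\hat\Si}$ is a sum of line bundles, each having sections. Hence the values of $\al$ on a general fibre of $p$ are arbitrary, and the $N$ branches are distinct. By a dimension count, a general $\al$ has three equal values in some fibre only if all $\al$ have equal values at three fixed points of a fibre. This is impossible, because the canonical map identifies at most two points.

By Bertini's theorem, two branches of a general $\al$ are tangent only if, for some deck transformation $\tau\ne1$, all forms $\al-\tau^*\al$ vanish twice at one point $x$. Then $\hat\Si$ has a hyperelliptic involution $\hat\iota$ with $\hat\iota\tau x=x$. As $x$ is not a Weierstrass point, the one-jet of $\al$ at $x$ is arbitrary. Linearizing $\hat\iota\tau$ as $z\mapsto cz$, we obtain $1+c=1+c^2=0$, a contradiction.
\end{proof}

{\bf 2.} Let $\cK$ be a compact subset of the stable locus of $\cM$. Choose Hermitian metrics on the local universal families near $\cK$, agreeing up to factors which depend only on the parameter. Together with a metric on $\cO(x_0)$, they give metrics on the formal twists $E(-\mu x_0)$, on which our connections have no pole. Let $F$ be the Chern curvature of the twisted family, and put
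\begin{equation}\label{omega}
\omega(\partial_s)=2i\int_\Si\tr\big(F_{z\bar s}F_{s\bar z}-F_{z\bar z}F_{s\bar s}\big)\,dz\wedge d\bar z .
\end{equation}
This is the fibre integral of the form $-8\pi^2{\rm ch}_2$. It is unaffected by the scalar factors, because the twisted degree is zero. For a family of line bundles with flat metrics on the fibres, it is twice the squared Hodge norm of the Kodaira--Spencer class. Put $\mathcal E(b)=i\int_{S_b}y\wedge\bar y$.

\begin{lem}\label{action}
There are smooth functions $\varphi$ on $\la L$, near $\cK$, with $\Lev\varphi=\omega$. If $x_\la\in\la L\cap\cK$ converge to $x\in\cM_0$ as $\la\to0^+$, then $\la^2\varphi(x_\la)\to\mathcal E(\chi(x))$.
\end{lem}

\begin{proof}
Pass to the cyclic cover of degree $q$ which unwinds only $\cA_1$, and divide all integrals by $q$. This cover bounds a handlebody $H$, whose meridians are the lifts of the $\cA_a$. A Schottky connection extends flatly over $H$, up to $q$-th roots of unity. These affect neither metrics nor endomorphisms.

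Extend the metric over $H$, and write the flat connection as $D+\Psi$, with $D$ unitary and $\Psi$ Hermitian. On the boundary, $\psi=2\Psi^{1,0}$ is the difference between the flat connection and the Chern connection. Define
\[
\varphi=\|\psi\|^2+\frac{8i}3\int_H\tr\Psi^3,\qquad \|\psi\|^2=i\int_{\partial H}\tr(\psi\wedge\psi^*).
\]
Flatness gives $D\Psi=0$ and $D\,\delta D+\delta\Psi\wedge\Psi+\Psi\wedge\delta\Psi=0$. Hence $\delta\tr\Psi^3=\frac32d\tr(\Psi\wedge\delta D)$. Thus $\varphi$ is independent of the extension of the metric, and in a unitary trivialization
\[
\delta\varphi=2\re\Big(2i\int_{\partial H}\tr(\psi\wedge\delta\bar\partial_E)\Big).
\]
For a holomorphic parameter $s$ this reads $\partial_s\varphi=2i\int\tr(\psi_zF_{s\bar z})\,dz\wedge d\bar z$. We have $\partial_{\bar s}\psi_z=F_{z\bar s}$, $\partial_{\bar z}\psi_z=F_{z\bar z}$ and $\partial_{\bar s}F_{s\bar z}=\partial_{\bar z}F_{s\bar s}$. Integration by parts now gives \eqref{omega}.

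For the limit, put $t=1/\la$. On $\partial H$ we have $\Psi=O(t)$, the Chern curvature is bounded, and $\la\psi$ converges to the Higgs field of $x$. Cut $H$ along meridian discs into a ball, and choose a flat full flag there. In an adapted unitary frame the connection matrix is $\Delta+U$, with $\Delta$ diagonal and $U$ strictly upper triangular. The equation $dU=-(\Delta\wedge U+U\wedge\Delta+U\wedge U)$ gives $\tr\Psi^3=-\frac38d\tr(U\wedge U^*)$. Therefore
\begin{equation}\label{iw}
\varphi=\|{\rm diag}\,\psi\|^2+2\|U^{0,1}\|^2-i\int_{\rm discs}\tr(U\wedge U^*),
\end{equation}
where both sides of every disc occur.

Let $u_j$ be the logarithm of the squared norm of a flat volume element on the $j$-th subspace of the flag. By the curvature formula for a subbundle, $i\partial\bar\partial u_j$ is the squared norm of the corresponding off-diagonal block of $U^{0,1}$, plus a bounded term. Since $du_j=O(t)$, Stokes' theorem gives $\|U^{0,1}\|^2=O(t)$. The lower triangular part of $\psi$ is $(U^{0,1})^*$. So $\la\psi$ is bounded, and is upper triangular up to $o(1)$ in $L^2$. By continuity of eigenvalues, $\la^2\|{\rm diag}\,\psi\|^2\to\mathcal E(\chi(x))$.

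On each disc, extend the metric by coning its boundary values along geodesics of $GL_N/U_N$ from one of these values. Let $s\in[0,1]$ be the geodesic parameter. By nonpositive curvature, both components of $\Psi$ are $O(t)$. If $P$ is the orthogonal projector to a flat subspace, the geodesic equation $D_s\Psi_s=0$ gives
\[
\frac d{ds}\tr(P\Psi_s)=-2\,|(1-P)\Psi_sP|^2 .
\]
Thus $\int_0^1|U_s|^2ds=O(t)$ for every flat flag. By Cauchy--Schwarz the last term of \eqref{iw} is $O(t^{3/2})$.
\end{proof}

{\bf 3.} Let $b_0\ne0$ define an integral curve $S$ with $\delta\ge0$ nodes and no other singularities. Put $Y=\chi^{-1}(b_0)$. The normalization $\tilde S$ has genus $n-\delta$. Superscripts $(1,0),(0,1)$ and the norm $\|\cdot\|$ will refer to the Hodge structure on $H^1(\tilde S,\C)$.

Remove from $\Si$ small discs around $x_0$ and the zeros of the discriminant. Let $S^\circ$ be the part of $S$ over the rest. It is identified with the corresponding part of each nearby $S_b$. In $S^\circ$ choose a basis of $H_1(\tilde S,\Z)$, and a loop around one branch of each node. The periods of $y$ on $S_b$ define
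\[
a(b)\in H^1(\tilde S,\C),\qquad a'(b)\in\C^\delta .
\]
The tangent space $T_{b_0}\B$ is the space of sections of the dualizing sheaf $K_S$, and $da,da'$ are their periods. Hence $(a^{1,0},a')$ are coordinates near $b_0$.

Fix $\nu=n+6$, and cover $Y$ by finitely many small charts of $\cM$ with universal families. Over $S^\circ$, the eigenline of the Higgs field extends uniquely, modulo $\la^\nu$, to a $\nabla$-invariant line. Indeed, at each order one solves a linear equation whose eigenvalues are the nonzero differences of the sheets.

Integrate the connection form of this line, in a holomorphic frame, over the chosen cycles. On each chart this gives holomorphic functions $(w,w')$, equal to $(a,a')\circ\chi$ at $\la=0$. We choose them homogeneous of degree one for the local $\C^*$-action. On overlaps they differ by $2\pi i\la$ times integers, modulo $\la^\nu$. In a chart define $b$ and $\theta$ by
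\begin{equation}\label{theta}
w=a(b)+\la\theta,\qquad w'=a'(b),\qquad \theta\in H^{0,1}(\tilde S).
\end{equation}
They are holomorphic, and $b=\chi$ at $\la=0$. A partition of unity produces functions $(z,z')$, defined modulo $2\pi i$ times integers for $\la\ne0$, such that in every chart
\begin{equation}\label{z}
(z,z')=(w,w')/\la+\la^{\nu-1}\cdot(\text{a smooth function}).
\end{equation}

The fibre $Y$ is a finite union of orbits $O$ of $\Pic^0(S)$. On each orbit, the eigenlines form a family of line bundles $\cN$ on $\tilde S$. The map $[\cN]:O\to\Pic(\tilde S)$ is equivariant.

\begin{lem}\label{ks}
On each orbit, $d\theta=d[\cN]$.
\end{lem}

\begin{proof}
At a point of $O$, write the connection form of the invariant line as $y_b+\la\vartheta+O(\la^2)$, along a direction transverse to $\cM_0$ which depends holomorphically on the point. Then $d+\vartheta$ is a connection on $\cN|_{S^\circ}$. Its periods are $\theta$ on the homology basis and zero on the loops at the nodes.

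Near a removed point, choose frames in which the Higgs field is constant along $O$. This is possible because line bundles on $S$ are trivial there. Let $e,e^*$ be dual eigenvectors. First order perturbation theory gives
\[
\vartheta=\langle e^*,de\rangle+\langle e^*,\dot\nabla e\rangle-\dot y ,
\]
where $\dot\nabla$ and $\dot y$ are the $\la$-derivatives of the connection matrix and of $y_b$. The first term, and the scalar pole at $x_0$, are constant along $O$. The rest is a local section of $K_S$, because the eigenprojector is the adjugate matrix divided by the derivative of the characteristic polynomial. Such sections have poles only over the nodes, simple and with opposite residues. The vanishing periods fix these residues.

So the polar parts of the connection are constant along $O$. Its derivative along $O$ is therefore a class in $H^1_{dR}(\tilde S)$. This class has periods $d\theta$, and its image in $H^1(\cO)$ is $d[\cN]$.
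\end{proof}

{\bf 4.} Glue the Hermitian forms $\|d\theta\|^2$ of the charts by a partition of unity, and call the result $\beta$.

\begin{lem}\label{pos}
There is a smooth function $\kappa$ near $Y$ such that $\omega+\Lev\kappa-\frac32\beta$ is positive definite along $Y$.
\end{lem}

\begin{proof}
We use the presentation of the compactified Jacobian \cite{OS}. An orbit $O$ has a smooth compactification $\bar O$, a fibre product of the bundles $\mathbb P(\mathcal F_{p^+}\oplus\mathcal F_{p^-})$ over a component of $\Pic(\tilde S)$. Here $p$ runs over the nodes at which the sheaves of $O$ are locally free, and $\mathcal F$ is a Poincar\'e bundle normalized so that all $\mathcal F_x$ are flat. The family on $\bar O$ is the kernel of the map from the direct image of $\mathcal F$ to the tautological quotient lines $\mathcal Q_p$. The boundary of $O$ maps to smaller orbits.

By Riemann--Roch, \eqref{omega} and Lemma \ref{ks},
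\[
[\omega]=2[\beta]+8\pi^2\sum_pc_1(\mathcal Q_p)\quad\text{on }\bar O .
\]
The form $\beta$ comes from a positive form on the base. The $\mathcal Q_p$ are semipositive, and their sum is positive on the fibres. So $[\omega-\frac32\beta]$ is a K\"ahler class. Apply the $\partial\bar\partial$-lemma, and add a small multiple of the logarithm of the norm of a section defining the boundary. We get $\kappa_O$ with $\omega+\Lev\kappa_O-\frac32\beta>0$ on $O$, tending to $-\infty$ at the boundary.

Now add the orbits in order of dimension, as in \cite{DP}. Suppose that $\kappa'$ works near a closed union of orbits $Y'$ containing the boundary of $O$. On $O$ take a regularized maximum of $\kappa_O$ and $\kappa'-C$, with $C$ large. It equals $\kappa'-C$ near $Y'$, and equals $\kappa_O$ before one leaves the domain where $\kappa'$ works. Extend it smoothly, keeping it equal to $\kappa'-C$ near $Y'$. Finally add a large multiple of the squared distance to $O$, cut off close to $Y'$. This gives positivity in the normal directions too.
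\end{proof}

{\bf 5.} We can now remove the nodes.

\begin{lem}\label{smooth}
$\mathcal T$ contains a smooth curve.
\end{lem}

\begin{proof}
By Lemma \ref{nodal}, choose an integral nodal $b_0\in\mathcal T$ with the least number $\delta$ of nodes, and suppose $\delta>0$. Near $b_0$, the set $\mathcal T$ lies in the smooth locus $\B'$ where all the nodes persist.

On $\B'$ we have $a'=0$, and $a^{1,0}$ is a system of coordinates. Both $a(b)$ and $da(b)$ are classes of holomorphic forms on the normalization of $S_b$. Put $a_0=a(b_0)$ and $\epsilon=|b-b_0|$. Then $a^{0,1}=O(\epsilon^2)$, and $d(a_0\cup a)=(a_0-a)\cup da=O(\epsilon^2)$. Hence $a^{1,0}\cup a^{0,1}=O(\epsilon^3)$. Since $\mathcal E=\|a^{1,0}\|^2-\|a^{0,1}\|^2$ and $2\|\re a\|^2=\|a^{1,0}+\overline{a^{0,1}}\|^2$, we get
\begin{equation}\label{cubic}
\mathcal E(b)=2\|\re a(b)\|^2+O(\epsilon^3)\quad\text{on }\B'.
\end{equation}

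Take a small compact neighbourhood $\cK$ of $Y$ in $\cM$. On the compact set $\la L\cap\cK$ consider
\[
\Upsilon=\varphi+\kappa-2\|\re z\|^2-\tfrac12\|\re(z-a_0/\la)\|^2+C|\re z'|^2,
\]
with a constant $C$ to be fixed. Along a sequence converging to a point over $b$, necessarily in $\B'$, Lemma \ref{action} and \eqref{cubic} give
\[
\la^2\Upsilon\to-\tfrac12\|\re(a(b)-a_0)\|^2+O(\epsilon^3).
\]
This is negative unless $b=b_0$, where it is zero. Let $\la\to0^+$ along a sequence which realizes $b_0\in\mathcal T$. The maximum points of $\Upsilon$ then approach $Y$, so they are interior.

At such a point choose a unit vector $v$ tangent to $\la L$ with $dz^{1,0}(v)=0$. This is possible because $n>n-\delta$. The errors in \eqref{z} contribute $O(\la^{\nu-2})$ to the Levi form, so
\[
0\ge\Lev\Upsilon(v)=(\omega+\Lev\kappa)(v)-\tfrac54\|dz(v)\|^2+\tfrac C2|dz'(v)|^2+o(1).
\]
By \eqref{theta}, in every chart $dz(v)=d\theta(v)+O(|dz'(v)|)+o(1)$. Therefore
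\[
\tfrac54\|dz(v)\|^2\le\tfrac32\beta(v)+C_1|dz'(v)|^2+o(1),
\]
with $C_1$ independent of $C$. The choice $C=2C_1$ contradicts Lemma \ref{pos}.
\end{proof}

{\bf 6.} Fix $b_0\in\mathcal T$ with $S$ smooth, scaled so that $\|\re a(b_0)\|=1$. By Lemma \ref{ks}, $(b,\theta,\la)$ are local coordinates along $Y$. Also $\re a$ is a real coordinate system on $\B$ near $b_0$. We turn $z$ into exact holomorphic coordinates.

\begin{lem}\label{tube}
There are a basis of $H^1(S,\mathbb Q)$ consisting of integral classes, whose open positive cone contains $\re a(b_0)$ and is as narrow as we wish, and a holomorphic map
\[
\Xi:\{\xi\in\C^{2n}/2\pi i\Z^{2n}:\ \re\xi_j>R\}\to\cM_1
\]
with these properties. The point $\Xi(\xi)$ is a rescaling of a point of $\cM$ near $Y$ at which $\la\sim\|\re\xi\|^{-1}$ and $z=\xi+o(1)$, in $C^1$, as $\re\xi\to\infty$. The set $\Xi^{-1}(L)$ contains a sequence with all $\re\xi_j\to\infty$.
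\end{lem}

\begin{proof}
Near $Y$ take the slice $\{\la>0,\ \la\|\re z\|=1\}$. It is transverse to the real scaling action, so rescaling to $\cM_1$ gives it a complex structure. By \eqref{theta}, the scale-invariant functions $w/\la$ are local holomorphic coordinates on it. The inverse coordinate maps into $\cM$ have bounded derivatives of every order. By \eqref{z}, $z$ is a local diffeomorphism for small $\la$.

As $Y$ is compact, $z$ is proper over the region where $\re z$ is large and lies in a narrow cone about $\re a(b_0)$. It is a finite covering there. Choose a component containing infinitely many points of a sequence which realizes $b_0\in\mathcal T$. It corresponds to a sublattice of finite index in $H^1(S,\Z)$, and we choose the basis in this sublattice. We obtain a tube $\{x_j=\re z_j>R\}\subset\C^{2n}/2\pi i\Z^{2n}$ mapping to the slice. The induced complex structure differs from the standard one by $O(|x|^{1-\nu})$, with all derivatives.

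Put $u=\sum1/x_j$. Its real Hessian is at least $2|x|^{-3}$. For small $\epsilon$ the domain $\{u<\epsilon\}$ is Stein in the induced structure, with exhaustion $|x|^2-\log(\epsilon-u)$. The K\"ahler metric $\Lev|x|^2$ is uniformly equivalent to the flat one, and $\Lev u+{\rm Ric}\ge c|x|^{-3}$ with $c>0$. H\"ormander's estimate \cite[Ch.~VIII]{De}, with the bounded weight $u$, gives functions $v_j$ with
\[
\bar\partial v_j=\bar\partial z_j,\qquad \int|v_j|^2\le C\int|x|^3|\bar\partial z_j|^2<\infty .
\]
By interior elliptic estimates, $v_j\to0$ in $C^1$ at infinity in a smaller tube. So $\xi=z-v$ is a biholomorphism onto a set containing a still smaller tube. Its inverse gives $\Xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
By Gronwall's inequality, the holonomies of $\Xi(\xi)$ and their inverses are bounded by $e^{C|\re\xi|}$. So every regular function on the character variety becomes a meromorphic function on the polydisc with coordinates $X_j=e^{-\xi_j}$. The closure of $\Xi^{-1}(L)$ in this polydisc is therefore analytic, of dimension $n$, and contains the origin.

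Take an irreducible germ of it at the origin, and a projective resolution on which $\prod X_j$ defines a normal crossing divisor. There is a point over the origin at which the exponents of the $X_j$, in local coordinates, form a matrix of rank $n$. To see this, blow up the origin of the germ. On a component of the exceptional divisor, $n-1$ ratios $X_j/X_{j_0}$ are algebraically independent. Compose a divisorial valuation over this component with a valuation which gives these ratios independent values. The values of the $X_j$ then span a group of rank $n$. A point of the centre of this valuation on the resolution has the required property.

Write the local coordinates at that point as $e^{-s_1},\dots,e^{-s_n}$. We obtain a holomorphic map into $\Xi^{-1}(L)$,
\[
\xi(s)=Ms+{\rm const}+o(1)\qquad(\re s_1,\dots,\re s_n\to\infty).
\]
Here $M:\Z^n\to H^1(S,\Z)$ is injective and takes the open positive orthant into our cone.

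Let $u\in\R^n_{>0}$ with $\|Mu\|=1$, and define $b$ by $\re a(b)=Mu$. Put
\[
f_\la(s)=\la\,\Xi(\xi(u/\la+s))\in\la L .
\]
By \eqref{theta} these maps have bounded derivatives on compact sets, and they approach $\chi^{-1}(b)$. A subsequence converges to a holomorphic map $f:\C^n\to\chi^{-1}(b)$. By Lemma \ref{ks}, applied at $b$, the differential $df$ is the composition of $M$ with the projection to $H^1(S_b,\C)/H^{1,0}(S_b)$.

The maps $f_\la$ are $2\pi i\Z^n$-periodic, and $f_\la^*\omega$ is exact by Lemma \ref{action}. So $f^*\omega$ has zero periods on the compact torus. On the Jacobian $\chi^{-1}(b)$, the class of $\omega$ is a nonzero multiple of the intersection form. Hence $M\R^n$ is Lagrangian in $H^1(S_b,\R)$, and Riemann's bilinear inequality gives
\[
M\C^n\cap H^{1,0}(S_b)=0 .
\]
Thus $f$ is a covering. By scaling, the same conclusion holds without the normalization of $u$. The points $b$ so obtained form a real $n$-dimensional submanifold of $\B$. The last formula shows that it is totally real, so it is Zariski dense.
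\end{proof}

{\bf 7.} The two degenerations meet transversally.

\begin{cor}\label{dense}
Schottky tuples are Zariski dense in the variety $Z$ of Proposition \ref{general}. If $E$ is stable, the Schottky connections for which $S(\End E)\to H^1(\End E)$ is bijective are Zariski dense in $\Con(E)$.
\end{cor}

\begin{proof}
Let $Z'\subset Z$ be open and dense. Choose $b=(b_i)$ so that Proposition \ref{section} applies to $b$ and Proposition \ref{fibre} to each $b_i$. The product of the limiting coverings meets the section $\sigma(\cdot,0)$ transversally. For small $\la=t^e$ in a subsequence, the product of the $f_\la$ therefore meets $\sigma(\cdot,t)$ transversally. This gives a Schottky point of $Z'$.

For stable $E$, the tangent space to $\Con(E)$ is the kernel of $\cH(\End E)\to H^1(\End E)$. So transversality is the stated bijectivity.
\end{proof}

\section{Schottky extensions}

{\bf 1.} Embed $\Si$ in its Jacobian $J$, using a Weierstrass base point in the hyperelliptic case. Let $T=(\C^*)^g\to J$ be the covering in which the $\cA_a$ remain closed, and let $R$ be the group ring of its deck group. For the characters $e_m$ of $T$, $m\in\Z^g$, put $\al_m=d\log e_m$. Adding $\al_m$ to a Schottky connection gives another Schottky connection on the same bundle. We use this freedom to control extensions.

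An element $f\in R$ multiplies $e_m$ by an exponential sum $f(m)$. Distinct deck transformations give distinct exponentials. We say that a property holds for \emph{almost all} $m$ if it holds whenever $p(\al_m)f(m)\ne0$, for some nonzero polynomial $p$ on $H^0(K)$ and some nonzero $f\in R$. Such $m$ exist, and finitely many properties of this kind can be imposed together.

A holonomic $D$-module on $J$ is \emph{negligible} if its Euler characteristic is zero. We need three results on regular holonomic modules.
\begin{itemize}
\item[(T1)] Modulo negligible objects they form a Tannakian category under convolution. The one-dimensional objects are the point modules $\delta_x$ \cite{KW}.
\item[(T2)] After twisting by a rank one connection, the de Rham cohomology of a module vanishes in nonzero degrees, except for twists in finitely many translates of subgroups pulled back from proper quotients of $J$ \cite{KW,Sch}.
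\item[(T3)] An object with finite Tannaka group is a sum of point modules \cite{We}.
\end{itemize}
The subgroups in (T2) are proper and symplectic, so their translates contain no Lagrangian family. Hence (T2) applies to a general twist by $\al\in H^0(K)$, and to a general character of the deck group.

The invariant differential operators on $J$ form the ring $\C[\al]$ of polynomials on $H^0(K)$. By the Koszul resolution, $H^*(J,\cN)$ is the de Rham cohomology of $\cN$ twisted by the variable form $\al$. Thus, by (T2) and the K\"unneth formula,
\[
\Phi(\cN)=H^0(J,\cN)\otimes_{\C[\al]}\C(\al)
\]
is a fibre functor. If $\cN$ is negligible, a nonzero polynomial kills $H^*(J,\cN)$, and a nonzero element of $R$ kills the analytic de Rham cohomology of $\cN$ on $T$. Indeed, the first is finitely generated over $\C[\al]$, the second is dual to a finitely generated $R$-module, and both modules vanish generically.

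For a holomorphic connection $W$, let $W^\al$ be $W$ with connection $\nabla-\al$. Let $\cP_W$ be the direct image of $W^*$ on $J$. Then $\Phi(\cP_W)$ is the space of rational families of linear forms on $\cH(W^\al)$. A cycle $c=\cA_a\otimes v$ of $W$ gives cycles $c(m)=\cA_a\otimes e_mv$ of $W^{\al_m}$.

\begin{lem}\label{ann}
Let $c_i$ be such cycles of $W_i$, $1\le i\le l$. The elements of $\bigotimes\Phi(\cP_{W_i})$ which vanish on $\bigotimes c_i(m)$ for almost all $m$ form a subrepresentation of the Tannaka group.
\end{lem}

\begin{proof}
Let $\cN$ be the convolution of the $\cP_{W_i}$, as a complex. For $s\in H^0(J,\cN)$ and $F\in\cO(T)$, let $[Fs]$ be the class of $Fs$ in the degree zero de Rham cohomology of $\cN$ on $T$. The product of the lifted cycles defines a functional $\ell$ on this cohomology. Up to sign, $\ell[e_ms]$ is the value of $s(\al_m)$ on $\bigotimes c_i(m)$. The map $F\mapsto\ell[Fs]$ is continuous, being an integral of finitely many derivatives of $F$ over a compact cycle.

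The maps $\cN\leftarrow\cN'=\tau_{\le0}\cN\to\cN''$, where $\cN''$ is the zeroth cohomology module, have negligible cones. Let $s$ vanish as in the statement. After multiplying $s$ by a polynomial and composing $\ell$ with a nonzero element of $R$, we may assume that $s\in H^0(J,\cN')$ and that $\ell[e_ms]=0$ for all $m$. Laurent expansion then gives $\ell[Fs]=0$ for every $F$.

Let $\cN_s\subset\cN''$ be the $D$-submodule generated by $s$. Any element of $\Phi(\cN_s)$ has a nonzero polynomial multiple represented by some $s'\in H^0(J,\cN')$ with image in $\cN_s$. This image lies in the coherent sheaf generated by finitely many derivatives of $s$. By Cartan's theorem B on $T$, the image of $e_ms'$ is a combination of these derivatives with coefficients in $\cO(T)$. Modulo total derivatives it equals $Fs$, for some $F$.

So $[e_ms']-[Fs]$ maps to zero in the cohomology of $\cN''$. It is therefore killed by a nonzero $f'\in R$ independent of $m$. Since $s$ is invariant under deck transformations,
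\[
f'(m)\,\ell[e_ms']=\ell[(f'F)s]=0 .
\]
The space in the statement is thus the sum of the subrepresentations $\Phi(\cN_s)$.
\end{proof}

{\bf 2.} For good connections the Tannaka group is large.

\begin{lem}\label{group}
If $W$ is good, the Tannaka group of $\cP_W$ contains the special linear group or equals the symplectic group of $\Phi(\cP_W)$.
\end{lem}

\begin{proof}
Put $\cP=\cP_W$. It is simple, of dimension $(2g-2)\rk W\ge2$. As $W\boxtimes W$ is irreducible, the symmetric and alternating parts of its direct image on the symmetric square of $\Si$ are simple. The map from the symmetric square to $J$ is an embedding, except that in the hyperelliptic case it contracts one curve to $0$. Hence $\Sym^2\cP$ and $\Lambda^2\cP$ each have at most one simple summand other than $\delta_0$ in the quotient category.

The summand $\delta_0$ occurs only if $W\simeq\iota^*W^*$, and then it occurs once. In that case the pairing on $W$ is symmetric, by goodness. The resulting invariant form $\int\langle\sigma\wedge\iota^*\sigma'\rangle$ on one-forms is alternating.

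So either both squares are irreducible, or the group lies in the symplectic group and $\Sym^2$ is irreducible. Larsen's alternative \cite{Ka1} says that such a group contains the special linear group in the first case and is the symplectic group in the second, unless it is finite modulo scalars. If it were finite modulo scalars, (T3) would make $\cP*\cP^\vee$ a sum of point modules. But no nonzero translation preserves $\Si$, so only $\delta_0$ can occur, and only once. This contradicts the dimension.
\end{proof}

\begin{prop}\label{ext}
Let $V,V_1,\dots,V_l$ be pairwise non-isomorphic irreducible Schottky connections such that all $W_i=V^*\otimes V_i$ are good.

(a) Suppose that the bundles $W_i$ and $W_i^*$ have no holomorphic sections. Then for some $m$ all the maps $S(W_i^{\al_m})\to H^1(W_i)$ are bijective.

(b) Suppose that $W_i\not\simeq W_j$ and $W_i\not\simeq\iota^*W_j^*$ for $i\ne j$. Let $F$ be a Schottky connection with composition factors $V_1,\dots,V_l$, and put $W=V^*\otimes F$. Then the union of the $S(W^{\al_m})$ is Zariski dense in the vector bundle $\cH(W^\al)$, taken over those $\al$ for which $W^\al$ has no trivial composition factor.
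\end{prop}

\begin{proof}
Let $G$ be the Tannaka group of the objects involved. We work over an algebraic closure of $\C(\al)$.

(a) The map $\cH(W_i^\al)\to H^1(W_i)$ is onto a space of half the dimension. Its determinant is a nonzero decomposable element $s_i$ of the middle exterior power of $\Phi(\cP_{W_i})$. If the assertion fails, $\bigotimes s_i$ vanishes on all products of Schottky cycles. By Lemma \ref{ann}, the subrepresentation $I$ which it generates does so for almost all $m$.

Any two half-dimensional subspaces can be made transverse by a special linear transformation. They can also be made transverse by a symplectic one, since each orbit closure in the Grassmannian contains all Lagrangian subspaces. By Lemma \ref{group} and the irreducibility of $G^0$, one element of $G^0$ does this for all $i$ at once. Thus $I$ has no common zero on the product of the Grassmannians. The same holds after specialization to a general $\al$. This contradicts the vanishing on the spaces $S(W_i^{\al_m})$, which have half the dimension by \eqref{half}.

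(b) Let $I\subset\Sym\Phi(\cP_W)$ be the ideal of polynomials which vanish on $S(W^{\al_m})$ for almost all $m$. It is homogeneous and radical, and it is $G$-stable by Lemma \ref{ann}. We must show that $I=0$.

No $\cP_{W_i}$ is a translate of another one or of the dual of another one. This follows by comparing supports and using the hypotheses. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka2}, the image of $G$ on the composition factors then contains the product of the groups $SL$ or $Sp$ from Lemma \ref{group}. Lift this product to $G$ by the Levi decomposition. It splits $\Phi(\cP_W)^*$ into summands, and each factor is transitive on the nonzero vectors of its summand.

Every irreducible component of the zero set of $I$ is therefore a sum of some of these summands. It is stable under $G^0$ and determined by its composition factors, so it is stable under $G$. If $I\ne0$, each component thus lies in the kernel of $\cH(W^\al)\to\cH(W_i^\al)$, for some irreducible quotient $W_i$ of $W$. For almost all $m$, the linear space $S(W^{\al_m})$ then lies in one of these kernels.

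But the holonomy along each $\cA_a$ has finite order, so flat sections along $\cA_a$ lift from $W_i$ to $W$. Hence $S(W^{\al_m})$ maps onto $S(W_i^{\al_m})$, which is nonzero by \eqref{half}. This is a contradiction.
\end{proof}

\section{Symplectic reduction in the Schottky picture}

{\bf 1.} Let $\Bun^{ss}$ be the stack of semistable bundles of rank $N$ and degree $d$. Let $\cS^\circ\subset\cS=GL_r\times GL_N^{g-1}$ be the open set of $\rho$ for which $E_\rho$ is semistable and the natural maps
\begin{equation}\label{etale}
\End\rho\to H^0(\End E_\rho),\qquad \Ext^1(\rho,\rho)\to H^1(\End E_\rho)
\end{equation}
are bijective. On this set the holomorphic map $[\cS^\circ/GL_r]\to\Bun^{ss}$ is \'etale and preserves automorphism groups. Its cotangent lift gives the diagram
\begin{equation}\label{diag}
\boxed{T^*\cS^\circ}\ \xrightarrow{\ \text{reduction by }GL_r\ }\
\boxed{T^*[\cS^\circ/GL_r]}\ \xrightarrow{\ \ \pi\ \ }\ \boxed{T^*\Bun^{ss}} .
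\end{equation}
The moduli space of the stable-bundle part of the last term is the phase space $T^*\mathcal L$ of \cite{LO}.

\begin{theor}\label{main}
Let $\Si$ be any marked compact Riemann surface of genus $g>1$, and let $N\ge1$ and $d$ be arbitrary. Every semistable bundle of rank $N$ and degree $d$ is isomorphic to $E_\rho$ for some $\rho\in\cS^\circ$. Thus $\pi$ in \eqref{diag} is a surjective \'etale map, preserving the Liouville forms and the automorphism groups.

Moreover, any finite collection of semistable bundles of slope $\mu$ has Schottky forms \eqref{form} in which all holomorphic maps between them are constant, and the complexes \eqref{cx} compute all their extension groups.
\end{theor}

\begin{proof}
Let $V_1,\dots,V_l$ be the distinct stable Jordan--H\"older factors of the given bundles. We first choose Schottky connections on them so that all the maps
\begin{equation}\label{pairs}
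S(V_j^*\otimes V_i)\to H^1(V_j^*\otimes V_i)
\end{equation}
are bijective.

The product of the maps $\sigma$ for the $\Con(V_i)$, after a common change of the parameter $t$, shows that Lemma \ref{good} applies to $\prod\Con(V_i)$. By Corollary \ref{dense} we may therefore arrange that \eqref{pairs} is bijective for $i=j$, and that $V_j^*\otimes V_i$ is good for $i\ne j$. Both properties survive twists by the $\al_m$.

For $j=2,\dots,l$ in turn, twist $V_j$ according to Proposition \ref{ext}(a), so that \eqref{pairs} is bijective for all $i<j$. The hypothesis holds because there are no nonzero maps between non-isomorphic stable bundles of equal slope. The case $i>j$ follows by Poincar\'e duality. Indeed, $S(W)$ and $S(W^*)$ are each other's annihilators, and so are the kernels of the maps to $H^1(W)$ and $H^1(W^*)$.

Now consider the Schottky connections whose composition factors are among the chosen $V_i$. Forgetting the connection is an exact functor. It is bijective on $\Hom$ and $\Ext^1$ between simple objects. On both sides the long exact sequences end at $\Ext^1$, by \eqref{cx} and because $\Si$ is a curve. By the five lemma and induction on length, the functor is bijective on all $\Hom$ and $\Ext^1$ groups. A second induction shows that every iterated extension of the bundles $V_i$ is in its image. This proves the last assertion, and with it \eqref{etale}.

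So $[\cS^\circ/GL_r]\to\Bun^{ss}$ is \'etale and onto. Its cotangent lift $\pi$ then has the stated properties.
\end{proof}

The map $\pi$ is not injective. By Corollary \ref{dense}, every stable bundle has infinitely many inequivalent preimages in $\cS^\circ$.

\medskip
{\bf 2.} The normal form itself needs no stability.

\begin{theor}\label{normal}
A holomorphic bundle $E$ has the form \eqref{form} if and only if all its indecomposable summands have slope $\mu$. In that case the Schottky connections are Zariski dense in $\Con(E)$. In particular, every holomorphic vector bundle on $\Si$ is a direct sum of bundles of the form \eqref{form}.
\end{theor}

\begin{proof}
By the Weil--Atiyah criterion, only the density needs proof. Take $Z$ and $\cX$ from Proposition \ref{general}. By Lemma \ref{good} we may shrink $Z$ so that all $V_j^*\otimes V_i$ with $i\ne j$ are good. Twisting the $V_i$ independently and comparing determinants, we may also assume the non-isomorphism conditions of Proposition \ref{ext}(b).

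Let $\cX_j$ parametrize a point of $Z$ together with the part $F_1\subset\dots\subset F_j$ of the filtered connection. Call a point Schottky if $F_j$ and all the $V_i$ are Schottky. Such points are dense in $\cX_1$ by Corollary \ref{dense}.

Suppose that they are dense in $\cX_{j-1}$, and fix one. By Proposition \ref{general}(ii), twisting $V_j$ by $\al$ keeps us in $\cX_{j-1}$ for $\al$ in a Zariski neighbourhood of $0$. Apply Proposition \ref{ext}(b) with $V=V_j$ and $F=F_{j-1}$. It shows that the closure of the Schottky points of $\cX_j$ contains the whole fibre $\cH(V_j^*\otimes F_{j-1})$ over the fixed point. These fibres are dense in $\cX_j$. By induction, Schottky points are dense in $\cX_k=\cX$, and hence in $\Con(E)$.
\end{proof}

We do not assert that the Schottky map is \'etale over unstable bundles. Nor can \eqref{diag} be extended to all bundles of given rank and degree, since a sum of bundles of different slopes has no $\mu$-connection.

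\medskip
{\bf 3.} Finally we write out the reduced system. A point of $T^*\cS$ is a collection $(g_a,p_a)$, with $p_1\in\mathfrak{gl}_r$ and $p_a\in\mathfrak{gl}_N$ for $a>1$. The symplectic form is $D\sum_a\tr(p_a\,Dg_a\,g_a^{-1})$, where $D$ is the exterior derivative on the phase space. The moment equation is
\begin{equation}\label{moment}
p_1-g_1^{-1}p_1g_1+\tr_q\sum_{a>1}\big(p_a-g_a^{-1}p_ag_a\big)=0,
\end{equation}
where $\tr_q$ is the sum of the $q$ diagonal blocks.

A variation of $\rho$ changes the gluing along $\cA_a$ by $DB_a\,B_a^{-1}$. For $a=1$ this is $Dg_1\,g_1^{-1}$, placed in the first diagonal block. Serre duality pairs it with a Higgs field $\eta$ by
\[
\sum_a\oint_{\cA_a}\tr(\eta\,DB_a\,B_a^{-1}),
\]
with $\eta$ written in the flat frames used for the gluing. This is the Liouville form of \cite[Section 5]{LO}, restricted to constant matrices. Hence $p_a=\oint_{\cA_a}\eta$ for $a>1$, and $p_1$ is the period of the first diagonal block of $\eta$.

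For $\rho\in\cS^\circ$, each solution of \eqref{moment} is therefore the system of periods of exactly one Higgs field. The commuting Hitchin Hamiltonians are the coordinates of $\tr\eta^j\in H^0(K^j)$. By Theorem \ref{main}, every Higgs field on every semistable bundle is obtained in this way.

If $\gcd(N,d)=1$, then $r=1$ and \eqref{moment} holds identically. In this case an open subset of $T^*(\C^*\times GL_N^{g-1})$ maps onto the whole of $T^*\mathcal L$ by a local symplectomorphism.

\end{document}
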